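\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,esint}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand \Rm {\operatorname{Riem}}
\newcommand \Per {\operatorname{Per}}
\newcommand \GL {\mathrm{GL}}
\newcommand \MM {{\mathcal M}}
\newcommand \Acal {{\mathcal A}}
\newcommand \Gcal {{\mathcal G}}
\newcommand \Mink {{\mathbb M}^{n+1}}
\newcommand \RR {\mathbb{R}}
\newcommand \loc {\mathrm{loc}}
\newcommand \ep {\varepsilon}
\newcommand \Ga {\Gamma}
\newcommand \al {\alpha}
\newcommand \be {\beta}
\newcommand \del {\partial}
\newcommand \wt {\tilde}

\begin{document}
\title[Isometric immersions with supercritical regularity]
{Isometric immersions into the Minkowski spacetime\\
for metrics with critical or supercritical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

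\begin{abstract}
A flat, simply connected Lorentzian manifold of dimension $n+1$ is known to admit an isometric immersion into the Minkowski spacetime when its metric is of class $W^{1,p}$ with $p>n+1$. We lower this threshold to $p>2$, in every dimension, for metrics that are continuous or have vanishing mean oscillation. This includes the critical exponent $p=n+1\ge3$. The immersion is a local homeomorphism of class $W^{2,q}$ for all $q<p$, and it is a Lipschitz function of the metric. For bounded, time-oriented metrics with no continuity, we obtain an immersion of class $W^{2,p/2}$. Examples show that the regularity of the immersion is optimal in both cases.
\end{abstract}
\maketitle


\section{Introduction}
\label{intro}

Let $(\MM,g)$ be a connected, simply connected Lorentzian manifold of dimension $n+1\ge2$ whose Riemann curvature vanishes. We ask how rough $g$ may be if $\MM$ is to be immersed isometrically in the Minkowski spacetime $\Mink=(\RR^{n+1},\eta)$. LeFloch, C.~Mardare and S.~Mardare \cite{LMM} proved that the immersion exists, is unique and is stable when $g\in W^{1,p}_\loc$ with $p>n+1$.

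The curvature is defined under a much weaker assumption. We say that $g$ is of {\sl Geroch--Traschen class} if $g\in W^{1,2}_\loc$ and $g,g^{-1}\in L^\infty_\loc$. Then $\Rm_g$ is a distribution \cite{GT,LM}. By an {\sl isometric immersion} we mean a map $\psi\in W^{2,1}_\loc(\MM;\RR^{n+1})$ with $\psi^*\eta=g$ almost everywhere. Our existence results use the condition
\begin{equation}
\label{L}
|\del g|^2\log^a(2+|\del g|)\in L^1_\loc\quad\text{for some } a>1,
\end{equation}
which holds whenever $g\in W^{1,p}_\loc$ with $p>2$. The metric has {\sl vanishing mean oscillation} (VMO) if, on compact subsets of each chart, $\fint_Q|g-g_Q|$ tends to zero uniformly with the side of the cube $Q$. Here $g_Q$ is the mean of $g$ over $Q$. Continuous metrics have this property, and by Poincar\'e's inequality so do metrics of class $W^{1,n+1}_\loc$.

Our main result is the following.

\begin{theorem}[Immersion of a manifold with VMO metric]
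\label{main-one}
Let $2\le p<\infty$, and let $g\in W^{1,p}_\loc(\MM)$ be a VMO metric of Geroch--Traschen class. If $p=2$, assume also \eqref{L}. Then an isometric immersion $\psi:\MM\to\Mink$ exists if and only if $\Rm_g=0$. It is unique up to an isometry of $\Mink$, and
$$
\psi\in W^{2,q}_\loc(\MM)\cap W^{1,m}_\loc(\MM)\qquad\text{for all } 1\le q<p,\quad 1\le m<\infty.
$$
It is a local homeomorphism, and $\psi$ and its local inverses are locally H\"older continuous with every exponent less than one.

The immersion is also stable. Let $\Gcal$ be a family of such flat metrics for which the local bounds on $|g|$, $|g^{-1}|$ and $\|g\|_{W^{1,p}}$, and the VMO condition, are uniform. Let $\Acal\Subset\Acal'\Subset\MM$ be connected open sets and let $q<p$. There is a constant $C$ such that, for all $g,\wt g\in\Gcal$ and suitable isometries $\pi,\wt\pi$ of $\Mink$,
\begin{equation}
\label{stab}
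\|\wt\pi\circ\wt\psi-\pi\circ\psi\|_{W^{2,q}(\Acal)}
\le C\big(\|\wt g-g\|_{W^{1,p}(\Acal')}+\|\wt g-g\|_{L^\infty(\Acal')}\big).
\end{equation}
If $p=n+1$, neither the last term nor the uniformity of the VMO condition is needed.
\end{theorem}

In dimension four, for instance, the theorem covers all continuous metrics with $p>2$ and all Geroch--Traschen metrics with $p=4$, whereas \cite{LMM} requires $p>4$. The proof is valid in any signature.

To our knowledge, the range $p>n+1$ had not been improved for indefinite metrics. It comes from S.~Mardare's theorem on Pfaff systems \cite{Mar}. Chen and Li \cite{CL} treat arbitrary signature and codimension and prove weak continuity of the structure equations for $p>2$, but they point out that their immersion theorem needs $p$ larger than the dimension.

More is known for Riemannian metrics. Auckly and Kapitanski \cite{AK} integrated flat $L^2$ connections with compact structure group. Immersion theorems at or below the critical exponent are given by Litzinger \cite{Lit} and by Li and Su \cite{LS}; see also the preprint \cite{Li}, and \cite{HK} for local invertibility. In that setting a bound on $g$ is a bound on $d\psi$. The Lorentz group is not compact, and for $p<n+1$ even the integrability of $d\psi$ has to be proved. The mean oscillation estimate that we use for this purpose goes back to John \cite{John}, and to Gurov \cite{Gur} for Lorentz transformations. The new point is to obtain it for a map that is not known beforehand to be continuous or integrable.

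Our second result replaces the VMO condition by a time orientation.

\begin{theorem}[Immersion of a time-oriented spacetime]
\label{main-two}
Let $2\le p<\infty$, and let $g\in W^{1,p}_\loc(\MM)$ be of Geroch--Traschen class. If $p=2$, assume also \eqref{L}. Suppose that near each point there is a continuous vector field $X$ with $g(X,X)\le-1$ almost everywhere. Then an isometric immersion $\psi:\MM\to\Mink$ exists if and only if $\Rm_g=0$. It is unique up to an isometry of $\Mink$, and
$$
\psi\in L^\infty_\loc(\MM)\cap W^{1,p}_\loc(\MM)\cap W^{2,p/2}_\loc(\MM).
$$
\end{theorem}

One would like the conclusion $\psi\in W^{2,p}_\loc$ of \cite{LMM} to hold throughout the Geroch--Traschen class. This is false, and the loss of regularity in each of the two theorems is necessary.

\begin{theorem}[Optimality]
\label{main-three}
{\rm(i)} Let $2<p\le n+1$. There is a flat, continuous Lorentzian metric of class $W^{1,p}$ on a ball whose isometric immersions belong neither to $W^{2,p}_\loc$ nor to $W^{1,\infty}_\loc$.

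{\rm(ii)} Let $2\le p<n+1$ and $q>p/2$. There is a flat metric on a cube which satisfies the assumptions of Theorem~\ref{main-two} and whose isometric immersions belong neither to $W^{2,q}_\loc$ nor to $W^{1,2q}_\loc$.
\end{theorem}

In particular, for $n\ge2$, the VMO condition can be deleted from Theorem~\ref{main-one} if and only if $p\ge n+1$.

Three questions are left open. We do not know whether \eqref{L} can be removed when $p=2$; it is used only to solve a Pfaff system (see Remark~\ref{cusp}). We do not know whether the map in Theorem~\ref{main-two} is a local homeomorphism. Finally, for a metric that is neither VMO nor time-oriented, we obtain only the generalized immersion of Lemma~\ref{develop}.

Section~\ref{prel} collects the notation and the analytic tools. Theorems~\ref{main-one}, \ref{main-two} and \ref{main-three} are then proved in Sections~\ref{manifold}, \ref{spacetime} and \ref{examples}.


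\section{Notation and preliminaries}
\label{prel}

We write $N=n+1$. Greek indices run from $0$ to $n$, the canonical basis of $\RR^N$ is $(e_\al)$, and $I_\eta=\operatorname{diag}(-1,1,\ldots,1)$. Matrices carry the operator norm. Cubes are open with sides parallel to the axes, and $\ell(Q)$ is the side of $Q$.

In a chart, $\Ga_\al$ is the matrix with entry $\Ga^\nu_{\al\be}$ in row $\nu$ and column $\be$, and $\Ga=\Ga_\al\,dx^\al$. Thus
\begin{equation}
\label{LC}
\Ga_\al e_\be=\Ga_\be e_\al,\qquad \del_\al g=\Ga_\al^Tg+g\,\Ga_\al .
\end{equation}
A matrix-valued one-form $A\in L^2$ is {\sl flat} if $dA+A\wedge A=0$ in distributions. The equation $\Rm_g=0$ says that $\Ga$ is flat.

A measurable function on a cube is called ACL if, for each $\al$, it has a representative that is locally absolutely continuous on almost every line parallel to $e_\al$. No integrability is assumed. The partial derivatives of ACL functions exist almost everywhere and obey the product and chain rules. Two points can be joined by a {\sl staircase}, that is, a path which changes the coordinates one at a time. Integration along staircases gives
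$$
\fint_Q\fint_Q|f(x)-f(y)|\,dx\,dy\le C\,\ell(Q)\fint_Q|\del f| .
$$
Hence an ACL function with $\del f=0$ is constant, and one with $\del f\in L^q(Q)$ belongs to $W^{1,q}(Q)$.

For $A,B\in\GL(N)$, set
$$
\rho(A,B)=\log\big(1+\max(|A^{-1}B-I|,\,|B^{-1}A-I|)\big).
$$
Since $1+|XY-I|\le(1+|X-I|)(1+|Y-I|)$, this is a left-invariant distance. Since $|B^{-1}B'|\le e^{\rho(B,B')}$, and $\log(1+ct)\le c\log(1+t)$ for $c\ge1$ and $t\ge0$, we have
\begin{equation}
\label{conj}
\rho(VB,V'B)\le e^{2\rho(B,B')}\rho(VB',V'B').
\end{equation}
Suppose that $F$ is an invertible ACL solution of $\del_\al F=F\Ga_\al$. By Gronwall's inequality, the $\rho$-distance between the values of $F$ at the ends of almost any segment parallel to $e_\al$ is at most the integral of $|\Ga_\al|$ on that segment. Therefore
\begin{equation}
\label{poinc}
\fint_Q\fint_Q\rho(F(x),F(y))\,dx\,dy\le C\,\ell(Q)\fint_Q|\Ga| .
\end{equation}

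We first solve Pfaff systems in the plane. The use of the Cauchy transform here is classical; compare \cite[Chapter 4]{Hel}.

\begin{lemma}
\label{plane}
Let $A$ be a flat one-form on a square $D\subset\RR^2$, with $|A|^2\log^a(2+|A|)\in L^1(D)$ for some $a>1$. Then $dY=YA$ has a continuous, invertible, complex-valued solution $Y\in W^{1,2}_\loc(D)$.
\end{lemma}

\begin{proof}
For $0<r\le1/2$ and $t\ge0$ we have
$$
t/r\le r^{-2}\log^{-a}(1/r)+C\,t^2\log^a(2+t),
$$
as one sees by comparing $t$ with $r^{-1}\log^{-a}(1/r)$. So the integral of $|A(w)|/|z-w|$ over $\{w\in D:|w-z|<s\}$ tends to zero with $s$, uniformly in $z$.

Let $A_{\bar z}$ be the coefficient of $d\bar z$ in $A$. If $B\subset D$ is a small disc, the operator $h\mapsto\frac1{\pi z}*(1_B\,hA_{\bar z})$ therefore acts on $C^0(\overline B)$ with norm at most $1/4$. A Neumann series gives a continuous $h$ with $|h-I|\le1/3$ and $\del_{\bar z}h=hA_{\bar z}$ in $B$. Moreover $h\in W^{1,2}(B)$, because the Beurling transform is bounded on $L^2$.

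The form $A'=hAh^{-1}-dh\,h^{-1}\in L^2$ is flat. Indeed, the usual computation is justified by mollifying $h$, since $dA\in L^1$. By construction $A'=f\,dz$, so flatness says that $f$ is holomorphic. Let $Z$ be an invertible holomorphic solution of $Z'=Zf$. Then $Y=Zh$ solves the system in $B$. Two local solutions differ by a locally constant left factor, so they can be patched together on $D$.
\end{proof}

In higher dimension we integrate along the coordinate directions, as one does for compact groups.

\begin{theorem}[Pfaff systems along lines]
\label{pfaff}
Let $A$ be a real flat one-form on a cube $Q\subset\RR^N$, with $|A|^2\log^a(2+|A|)\in L^1(Q)$ for some $a>1$. For almost every $(x,y)\in Q\times Q$, the fundamental matrix $T(x,y)$ of $dY=YA$ is the same along all $N!$ staircases from $x$ to $y$. Consequently, for almost every $x_\star$, the map $Y=T(x_\star,\cdot)$ is an invertible ACL solution of $\del_\al Y=YA_\al$.
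\end{theorem}

\begin{proof}
The $(\al,\be)$ component of the flatness equation involves only $\del_\al$ and $\del_\be$. By Fubini's theorem, Lemma~\ref{plane} applies on almost every plane parallel to $e_\al$ and $e_\be$. The solution that it provides satisfies the ordinary differential equation on almost every coordinate line of that plane. So the fundamental matrix around almost every coordinate rectangle is the identity.

Exchanging two consecutive steps of a staircase changes it by a rectangle, whose parameters are $N+2$ of the coordinates of $(x,y)$. This proves the first claim. To obtain the equation in the direction $e_\al$, use a staircase whose last step is parallel to $e_\al$.
\end{proof}

\begin{remark}
\label{cusp}
Theorem~\ref{pfaff} fails for every $a<1$. In polar coordinates near $0\in\RR^2$, let
$$
Y=\begin{pmatrix}\log(1/r)&\theta\\0&1\end{pmatrix},\qquad A=Y^{-1}dY .
$$
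The form $A$ is single-valued and $|A|\le C/(r\log(1/r))$. It is flat across the origin, since $A\in L^2$ and a point has zero capacity. Yet its holonomy around the origin is not trivial. The matrix group involved is isomorphic to a subgroup of the Lorentz group when $n\ge2$. So removing \eqref{L} would require more than a general theorem on Pfaff systems.
\end{remark}

We refer to \cite{AFP} for the space $SBV$ and for sets of finite perimeter. We write $\Per(G)$ for the perimeter of $G$ relative to the unit cube. The last tool is a special case of a theorem of Cagnetti, Chambolle and Scardia \cite[Theorem 1.1]{CCS}. They bound the perimeter of the set $\omega$ below, and the bound on its volume follows from the isoperimetric inequality.

\begin{theorem}[Korn's inequality with a small jump set]
\label{korn}
Let $Q$ be the unit cube. Let $u\in SBV(Q;\RR^N)$ have approximate gradient $\nabla u\in L^2$ and a jump set $J_u$ of finite $\mathcal H^{N-1}$ measure. Then there are a set $\omega\subset Q$ and a skew-symmetric matrix $W$ such that, with $C=C(N)$,
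$$
|\omega|\le C\,\mathcal H^{N-1}(J_u)^{N/(N-1)},\qquad
\|\nabla u-W\|_{L^2(Q\setminus\omega)}\le C\,\|\nabla u+\nabla u^T\|_{L^2(Q)} .
$$
\end{theorem}


\section{Immersion of a manifold with VMO metric}
\label{manifold}

We work on a coordinate cube $Q_0$ on which $|g|,|g^{-1}|\le K$ and $\Ga\in L^2$. A {\sl development} of $g$ is a pair of ACL maps $\psi:Q_0\to\RR^N$ and $F:Q_0\to\GL(N)$ such that, almost everywhere,
\begin{equation}
\label{dev}
\del_\al\psi=Fe_\al,\qquad \del_\al F=F\Ga_\al,\qquad F^TI_\eta F=g .
\end{equation}
The last relation gives $|F^{-1}|\le K|F|$. We begin with the necessity of the curvature condition.

\begin{lemma}
\label{direct}
If $\psi$ is an isometric immersion, then $(\psi,d\psi)$ is a development. If $g$ has a development, then $\Rm_g=0$.
\end{lemma}

\begin{proof}
The field $F=d\psi\in W^{1,1}_\loc$ is ACL. The matrices $F^{-1}\del_\al F$ satisfy the two relations \eqref{LC}, and these relations determine $\Ga_\al$. This proves the first claim.

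Given a development, set $\chi_k=\min\big(1,(2-\rho(F,I)/k)_+\big)$. Then $\chi_k\to1$ almost everywhere and $|d\chi_k|\le C|\Ga|/k$. The fields $B=\chi_kF^{-1}$ and $B'=\chi_{2k}F$ belong to $W^{1,2}\cap L^\infty$, and $B\,dB'=\chi_k\Ga$. Hence
$$
d(\chi_k\Ga)=dB\wedge dB'=d\chi_k\wedge\Ga-\chi_k\,\Ga\wedge\Ga .
$$
Letting $k\to\infty$ shows that $\Ga$ is flat.
\end{proof}

\begin{lemma}
\label{develop}
Two developments of $g$ differ by a unique isometry of $\Mink$. If $\Rm_g=0$ and the function in \eqref{L} is integrable on $Q_0$, then a development exists.
\end{lemma}

\begin{proof}
Given two developments, the field $U=\wt FF^{-1}$ has zero partial derivatives, so it is constant. It satisfies $U^TI_\eta U=I_\eta$, and $\wt\psi-U\psi$ is constant too.

If $\Rm_g=0$, the first relation in \eqref{LC} shows that the one-form with coefficients $\left(\begin{smallmatrix}\Ga_\al&e_\al\\0&0\end{smallmatrix}\right)$ is flat. Apply Theorem~\ref{pfaff} to it. Choose $F_\star$ with $F_\star^TI_\eta F_\star=g(x_\star)$ and set
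$$
\begin{pmatrix}F&\psi\\0&1\end{pmatrix}=\begin{pmatrix}F_\star&0\\0&1\end{pmatrix}T(x_\star,\cdot).
$$
The first two equations of \eqref{dev} hold. For almost every $x_\star$, the fields $F^TI_\eta F$ and $g$ solve the same linear differential equation, with the same initial value, along almost every staircase issued from $x_\star$. So they are equal.
\end{proof}

The main task is to show that a development is a Sobolev map. Since $F$ is not known to be integrable, we control its oscillation in measure. Let $\sigma=2^{-N-5}$ and $0<\ep\le1/10$. A cube $Q\subset Q_0$ is {\sl good} (more precisely, $\ep$-good) if there is $A_Q\in\GL(N)$ such that the set
$$
E_Q=\{x\in Q:\ \rho(F(x),A_Q)>\ep\}
$$
has measure at most $\sigma|Q|$. Otherwise $Q$ is {\sl bad}. For a good cube, the matrix $A_Q^TI_\eta A_Q$ and its inverse have norm at most $2K$, by \eqref{dev}.

We will use the Calder\'on--Zygmund construction twice. Given a cube $P$ and a set $E\subset P$ with $|E|\le4\sigma|P|$, the {\sl children} of $P$ are the maximal dyadic subcubes $P'$ with $|E\cap P'|>8\sigma|P'|$. They cover almost all of $E$, and
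\begin{equation}
\label{CZ}
\sum|P'|\le|P|/2,\qquad |E\cap P'|\le|P'|/4 .
\end{equation}
The next lemma is the John--Str\"omberg argument \cite{Str}, stopped at the bad cubes.

\begin{lemma}
\label{JN}
Let $Q$ be good, and let $H$ be a measurable set containing every bad cube $P\subset Q$. If $m\ge1$ and $m\ep\le1/10$, then
$$
\int_{Q\setminus H}\big(e^{\rho(F,A_Q)}-1\big)^m\le C_m\,\ep^m|Q| .
$$
\end{lemma}

\begin{proof}
Starting from $Q$, form the children of each good cube $P$ with respect to $E_P$, and discard the bad ones. The cubes of generation $k$ have total measure at most $2^{-k}|Q|$. By \eqref{CZ}, a good child $P'$ of $P$ has a point outside $E_P\cup E_{P'}$, so $\rho(A_P,A_{P'})\le2\ep$.

Almost every point of $Q\setminus H$ lies in $P\setminus E_P$ for a cube $P$ of some generation $k\ge0$, and there $\rho(F,A_Q)\le(2k+1)\ep$. The integral is therefore at most $|Q|\sum_k2^{-k}\big((2k+1)\ep\big)^me^{(2k+1)m\ep}$.
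\end{proof}

The central step is to exclude bad cubes. A bad cube of nearly minimal energy can contain only few small bad cubes, and Theorem~\ref{korn} allows us to treat those as holes. The energy itself is not assumed to be small.

\begin{lemma}
\label{rigid}
There is $\ep_0=\ep_0(N,K)>0$ with the following property. Let $(\psi,F)$ be a development, let $\ep\le\ep_0$, and suppose that $\fint_Q|g-g_Q|^2\le\ep^4$ for all cubes $Q\subset Q_0$. Then every cube $Q\subset Q_0$ is $\ep$-good.
\end{lemma}

\begin{proof}
Set $\mathcal E(Q)=\ell(Q)^{2-N}\int_Q|\Ga|^2$. By \eqref{poinc}, a bad cube satisfies $\ep\sigma\le C\mathcal E(Q)^{1/2}$. Suppose that bad cubes exist. Then the infimum $\mathcal E_*$ of $\mathcal E$ over the bad cubes is positive, and we choose a bad cube $Q$ with $\mathcal E(Q)\le2\mathcal E_*$. After rescaling $x$ and $\psi$ by the same factor, $Q$ is the unit cube.

Let $M$ be a large integer. Below, $C$ depends only on $N$, while $C_M$ may also depend on $M$ and $K$. We assume that $M^N\ep\le1/40$.

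{\sl Step 1. The holes.} Consider the bad cubes in $Q$ with side at most $2/M$. By Vitali's lemma there are disjoint cubes $P_j$ among them such that all of them lie in $H=Q\cap\bigcup_j5P_j$. We have
$$
\mathcal E_*\sum_j\ell(P_j)^{N-2}\le\int_Q|\Ga|^2\le2\mathcal E_* .
$$
It follows that $\Per(H)\le C/M$ and $|H|\le C/M^2$.

{\sl Step 2. A common frame outside the holes.} Divide $Q$ into $M^N$ equal cells, and call a cell {\sl free} if it is not contained in $H$. Free cells are good. At most $CM^{N-2}$ cells are not free, so their faces have total area at most $C/M$.

Group the free cells into clusters, two cells being adjacent if they share a face. The perimeters of the clusters add up to at most $C/M$. Each cluster $S$ satisfies the relative isoperimetric inequality $\min(|S|,1-|S|)\le C\Per(S)$. So, for $M$ large, the clusters cannot all have measure at most $1/2$, and one of them satisfies $|S|\ge1-C/M$. The set $G=S\setminus H$ then satisfies
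\begin{equation}
\label{G}
|Q\setminus G|+\Per(G)\le C/M .
\end{equation}

Two adjacent free cells $P,P'$ lie in a cube $R\subset Q$ of side $2/M$. This cube is not contained in $H$, so it is good, and $|E_R|\le|P|/32$. Hence $A_P$ and $A_{P'}$ are both within distance $2\ep$ of $A_R$. Let $A$ be the matrix attached to one cell of $S$. Then $\rho(A,A_P)\le4M^N\ep$ for all cells $P$ of $S$. Set $Y=A^{-1}F-I$. Applying Lemma~\ref{JN} in each cell gives
\begin{equation}
\label{Y4}
\|Y\|_{L^4(G)}\le C_M\,\ep .
\end{equation}

{\sl Step 3. Korn's inequality.} Set $\bar g=A^TI_\eta A$ and
$$
w(x)=\bar g\,(A^{-1}\psi(x)-x)-\tfrac12(g_Q-\bar g)\,x .
$$
Then $dw=\bar gY-\frac12(g_Q-\bar g)$. Since $g=(I+Y)^T\bar g(I+Y)$, we find
\begin{equation}
\label{sym}
dw+dw^T=g-g_Q-Y^T\bar gY,\qquad \|dw+dw^T\|_{L^2(G)}\le C_M\,\ep^2 .
\end{equation}

Almost every coordinate line meets $G$ in finitely many intervals, up to a null set. Let $f$ be bounded and ACL, with $\del f\in L^1(G)$. By the slicing theory of $BV$ functions \cite[Section 3.11]{AFP}, the function $f1_G$ is in $SBV(Q)$. Its approximate gradient is $1_G\,df$, and its jump set lies in the essential boundary of $G$, up to an $\mathcal H^{N-1}$-null set.

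We first take $f=\min(|w|,k)$. The total variation of $f1_G$ is at most $\|dw\|_{L^1(G)}+k\Per(G)$. For $k$ large, the coarea formula gives $s\in(k/2,k)$ such that $\{f1_G>s\}$ has perimeter and measure at most $C/M$. We remove this set from $G$. Then \eqref{G}, \eqref{Y4} and \eqref{sym} still hold, and $w$ is bounded on $G$.

Theorem~\ref{korn} now applies to $u=w1_G$. It gives a set $\omega$ with $|\omega|\le C/M$ and a constant matrix $Y_0$ such that
\begin{equation}
\label{Y2}
\|Y-Y_0\|_{L^2(G\setminus\omega)}\le C_M\,\ep^2 .
\end{equation}

{\sl Step 4. Conclusion.} Fix $M=M(N)$ so that $|Q\setminus G|+|\omega|\le\sigma/2$. By \eqref{Y4}, \eqref{Y2} and Chebyshev's inequality, the bounds $|Y|\le1/2$ and $|Y-Y_0|\le\ep/4$ hold outside a set of measure at most $\sigma/2+C_M\ep^2$. This is at most $\sigma$ if $\ep_0$ is small. At any two points $x,y$ where both bounds hold,
$$
|F(x)^{-1}F(y)-I|=\big|(I+Y(x))^{-1}(Y(y)-Y(x))\big|\le\ep .
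$$
So $Q$ is good, which is a contradiction.
\end{proof}

We can now prove the local form of Theorem~\ref{main-one}.

\begin{lemma}
\label{local}
Let $g\in W^{1,p}(Q_0)$ be VMO, and let $(\psi,F)$ be a development. Then $\psi$ is an isometric immersion with all the regularity and invertibility properties stated in Theorem~\ref{main-one}.
\end{lemma}

\begin{proof}
Fix $m\ge2N$ and a small $\ep$. Every point lies in a cube $Q_1$ on which Lemma~\ref{rigid} applies. By Lemma~\ref{JN} with $H=\emptyset$,
\begin{equation}
\label{Lm}
\fint_Q\big(|A_Q^{-1}F-I|^m+|F^{-1}A_Q-I|^m\big)\le C_m\,\ep^m\qquad\text{for all } Q\subset Q_1 .
\end{equation}
Thus $F,F^{-1}\in L^m_\loc$ for every $m$, and $\del_\al F=F\Ga_\al\in L^q_\loc$ for $q<p$. This gives the Sobolev regularity of $\psi$, and hence its H\"older continuity.

Now take $m=2N$. Two distinct points $x,y\in Q_1$ lie in the closure of a cube $Q\subset Q_1$ of side $\max_\al|x^\al-y^\al|$. By \eqref{Lm} and Morrey's inequality,
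$$
\big|A_Q^{-1}(\psi(x)-\psi(y))-(x-y)\big|\le C\ep|x-y|\le\tfrac12|x-y|
$$
if $\ep$ is small. So $\psi$ is injective on $Q_1$, and it is open by invariance of domain.

Finally, $|A_Q^{-1}|\le2|F^{-1}|$ on $Q\setminus E_Q$, so $|A_Q^{-1}|\le C_s\,\ell(Q)^{-N/s}$ for every finite $s$. Hence $|\psi(x)-\psi(y)|\ge c_s|x-y|^{1+N/s}$.
\end{proof}

The passage from local to global is the monodromy argument of \cite{LMM}.

\begin{lemma}
\label{global}
Let $g$ be of Geroch--Traschen class, and suppose that every point of $\MM$ has a neighborhood admitting an isometric immersion. Then $\MM$ admits one, and it is unique up to an isometry of $\Mink$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{direct} and \ref{develop}, two isometric immersions of a connected open set differ by a unique isometry. So the germs of isometric immersions form a covering space of $\MM$, and the isometry group acts simply transitively on its fibers. This covering is trivial because $\MM$ is simply connected.
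\end{proof}

It remains to prove \eqref{stab}. We first compare two developments on a cube.

\begin{lemma}
\label{compare}
Let $m\ge8$, and let $\ep$ be small in terms of $N,K,m$. Let $(\psi,F)$ and $(\wt\psi,\wt F)$ be developments on $Q_0$ of two metrics $g,\wt g$ with the same bound $K$. Suppose that every cube is $\ep$-good for both. Then there is $V\in\GL(N)$ such that
$$
\fint_{Q_0}\big(e^{\rho(VF,\wt F)}-1\big)^m\le C\delta^m,\qquad \delta=\|\wt g-g\|_{L^\infty(Q_0)},
$$
where $C=C(N,K,m)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{develop} we may assume that $\delta>0$. Call a number $t>0$ {\sl admissible} if for every cube $Q\subset Q_0$ there is $V_Q\in\GL(N)$ such that $D_Q:=\rho(V_QF,\wt F)\le t$ outside a subset of $Q$ of measure at most $2\sigma|Q|$. The choice $V_Q=\wt A_QA_Q^{-1}$ shows that $2\ep$ is admissible. We claim that every admissible $t\le2\ep$ satisfies
\begin{equation}
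\label{Dm}
\fint_Q(e^{D_Q}-1)^m\le Ct^m\qquad\text{for all } Q\subset Q_0 .
\end{equation}

For a cube $P$, let $E'_P$ be the union of $E_P$, $\wt E_P$ and $\{x\in P:D_P>t\}$. Form successive generations of children of $Q$ with respect to these sets. Almost every $x\in Q$ lies in $P_k\setminus E'_{P_k}$ for some chain of children $Q=P_0\supset\dots\supset P_k$. By \eqref{CZ} we can choose $x_0\in Q\setminus E'_Q$ and, for $1\le j\le k$, points $x_j\in P_j\setminus(E'_{P_{j-1}}\cup E'_{P_j})$.

As in Lemma~\ref{JN}, we have $\rho(F(x),F(x_j))\le2(k+1)\ep$ for all $j$, and likewise for $\wt F$. Also $\rho(V_{P_{j-1}}F(x_j),V_{P_j}F(x_j))\le2t$. Using \eqref{conj} for the first bound below, and comparing with $x_0$ for the second, we obtain
$$
D_Q(x)\le t+2kt\,e^{4(k+1)\ep},\qquad D_Q(x)\le(4k+6)\ep .
$$
Hence $e^{D_Q(x)}-1\le C(k+1)\,t\,e^{8k\ep}$. Generation $k$ has measure at most $2^{-k}|Q|$, and \eqref{Dm} follows.

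Let $t_*$ be the infimum of the admissible numbers. By \eqref{Dm}, it suffices to show that $t_*\le C\delta$. Suppose that $t_*>\delta$, and take an admissible $t\le\min(2\ep,2t_*)$. On a cube $Q$, write $A=A_Q$, $V=V_Q$ and
$$
Y=A^{-1}F-I,\qquad Z=A^{-1}(V^{-1}\wt F-F).
$$
By \eqref{Lm} and \eqref{Dm}, the averaged $L^4$ norms of $Y$ and $Z$ on $Q$ are at most $C\ep$ and $Ct$. With $\bar g=A^TI_\eta A$ and $\bar g'=(VA)^TI_\eta VA$, we have
$$
g=(I+Y)^T\bar g\,(I+Y),\qquad \wt g=(I+Y+Z)^T\bar g'(I+Y+Z).
$$
Evaluating at a point outside $E'_Q$ gives $|\bar g'-\bar g|\le Ct$. Subtracting the two identities then shows that the averaged $L^2$ norm of $\bar gZ+Z^T\bar g+\bar g'-\bar g$ is at most $\delta+C\epsilon_t$, where $\epsilon_t=\ep t$. Since $\bar gZ$ is a gradient, the classical Korn inequality yields
$$
\Big(\fint_Q|Z-Z_Q|^2\Big)^{1/2}\le C(\delta+\ep t),
$$
where the mean $Z_Q$ satisfies $|Z_Q|\le Ct$.

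Set $V'=VA(I+Z_Q)A^{-1}$. Then $(VA)^{-1}(\wt F-V'F)=Z-Z_Q-Z_QY$. By Chebyshev's inequality, $\rho(V'F,\wt F)\le C(\delta+\ep t)$ outside the union of $E_Q$ and a set of measure at most $\sigma|Q|$. So $C(\delta+\ep t)$ is admissible, and $t_*\le C\delta+2C\ep t_*$. For small $\ep$ this gives $t_*\le2C\delta$.
\end{proof}

The following lemma completes the proof of Theorem~\ref{main-one}.

\begin{lemma}
\label{stability}
The stability statements of Theorem~\ref{main-one} hold.
\end{lemma}

\begin{proof}
Let $\Delta$ be the sum of norms on the right-hand side of \eqref{stab}, without the last term if $p=N$. Note that $\Delta\le C$. Fix a large exponent $m$, depending on $p$ and $q$. Cover $\overline\Acal$ by finitely many small coordinate cubes $Q_i\Subset\Acal'$ with connected union.

On each $Q_i$ there is a matrix $A_i$ such that $e^{\rho(F,A_i)}$ is bounded in $L^{3m}(Q_i)$, uniformly over $\Gcal$. This follows from \eqref{Lm}. If $p=N$, it follows instead from Trudinger's inequality \cite{Tru}, because by \eqref{poinc} the function $\rho(F,A_i)$ is bounded in $W^{1,N}(Q_i)$ when $A_i$ is a suitable value of $F$.

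In both cases the symmetric matrix $A_1^TI_\eta A_1$ is bounded. Diagonalizing it, we can write it as $B^TI_\eta B$ with $|B|\le C$. After composing $\psi$ with the Lorentz transformation $BA_1^{-1}$, we have $|A_1|\le C$. Integrating $|A_j|\le|F|\,|F^{-1}A_j|$ over overlaps bounds the other $A_j$ in turn. We normalize $\wt\psi$ in the same way. Then $F^{\pm1}$ and $\wt F^{\pm1}$ are bounded in each $L^{3m}(Q_i)$.

Next, $|\wt\Ga-\Ga|\le C\big(|\del(\wt g-g)|+|\wt g-g|\,|\del g|\big)$. Hence $\|\wt\Ga-\Ga\|_{L^r(Q_i)}\le C_r\Delta$ for all $r<p$, where the Sobolev embedding is used if $p=N$.

The field $U=\wt FF^{-1}$ does not depend on the chart. We claim that
$$
\|U-V_i\|_{L^m(Q_i)}\le C\Delta
$$
for some constant matrices $V_i$. If $p=N$, this follows from $\del_\al U=\wt F(\wt\Ga_\al-\Ga_\al)F^{-1}$ and the Sobolev--Poincar\'e inequality. Otherwise it follows from Lemma~\ref{compare} with exponent $3m$, since
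$|U-V|\le|\wt F|\,|F^{-1}|\,(e^{\rho(VF,\wt F)}-1)$. By comparing on overlaps, we may take all $V_i$ equal to one matrix $V$, and $|V|\le C$.

The identity $U^TI_\eta U-I_\eta=F^{-T}(\wt g-g)F^{-1}$ now gives $|V^TI_\eta V-I_\eta|\le C\Delta$. So there is a Lorentz matrix $L$ with $|V-L|\le C\Delta$. Indeed, if $\Delta$ is small we take $L=V(I_\eta V^TI_\eta V)^{-1/2}$, defined by the power series, and otherwise we take $L=I$. Finally,
$$
\wt F-LF=(U-L)F,\qquad
\del_\al(\wt F-LF)=\wt F(\wt\Ga_\al-\Ga_\al)+(U-L)F\Ga_\al .
$$
For $m$ large, both fields have $L^q$ norm at most $C\Delta$. Poincar\'e's inequality then bounds $\wt\psi-L\psi$ up to a translation.
\end{proof}


\section{Immersion of a time-oriented spacetime}
\label{spacetime}

Without the VMO condition, we use causality to bound $\psi$. An interpolation of Gagliardo--Nirenberg type then bounds its derivatives. Theorem~\ref{main-two} follows from Lemmas~\ref{direct}, \ref{develop} and \ref{global}, together with the next lemma.

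\begin{lemma}
\label{causal}
Under the assumptions of Theorem~\ref{main-two}, every point lies in a coordinate cube on which each development satisfies $\psi\in L^\infty_\loc\cap W^{1,p}_\loc\cap W^{2,p/2}_\loc$.
\end{lemma}

\begin{proof}
Make a linear change of coordinates so that all the coordinate vectors are close to the value of $X$ at the given point. Then $g_{\al\be}\le-1/2$ for all $\al,\be$ on a small cube $Q_0$. So, at almost every point, the vectors $Fe_\al$ are timelike and lie in the same half of the light cone.

The ACL function $f=\del_0\psi^0$ satisfies $f^2\ge1/2$. Its sign is therefore ACL with zero derivatives, and so it is constant. We may assume that $f>0$. Then $\del_\al\psi^0\ge|\del_\al\psi^i|$ for all $\al$ and all $i\ge1$.

Let $h$ be one of the functions $\psi^0\pm\psi^i$. Integration along staircases shows that $h(x)\le h(y)$ for almost every pair with $x^\al<y^\al$ for all $\al$. Fixing $y$, and then $x$, near the appropriate corner of $Q_0$, we see that $h$ is essentially bounded on compact subsets of $Q_0$. Thus $\psi\in L^\infty_\loc(Q_0)$.

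Since $g$ is bounded, there is $c>0$ such that $e_0-se_\al$ is timelike for $0\le s\le c$. The images of these vectors under $F$ point to the future, so $f\ge c\,\del_\al\psi^0$. Consequently
$$
|F|\le Cf,\qquad |\del_0f|\le C|\Ga|f .
$$

Let $\zeta\ge0$ be a test function on $Q_0$. On almost every line parallel to $e_0$, the function $f$ is locally absolutely continuous. Integrating by parts on that line gives
$$
\int\zeta^pf^p\,dx^0=-\int\psi^0\,\del_0(\zeta^pf^{p-1})\,dx^0
\le C\int(\zeta f)^{p-1}\big(|\del_0\zeta|+\zeta|\Ga|\big)\,dx^0,
$$
with $C$ independent of the line. The left-hand side is finite. By H\"older's inequality it is therefore at most $C\int(|\del_0\zeta|+\zeta|\Ga|)^p\,dx^0$. Integrating over the lines, we obtain $F\in L^p_\loc$. Hence $\del_\al F=F\Ga_\al\in L^{p/2}_\loc$.
\end{proof}


\section{Optimality of the regularity}
\label{examples}

In this section $N\ge3$. We use null coordinates $x=(u,v,y)\in\RR\times\RR\times\RR^{N-2}$, in which $\eta=-2\,du\,dv+|dy|^2$. The first example adapts the slowly rotating maps of \cite{John,CH}, with a boost in place of the rotation and an added oscillation.

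\begin{proof}[Proof of Theorem~\ref{main-three}\,{\rm(i)}]
Write $r=|x|$, $\xi=x/r$ and $t=\log(1/r)$. Set $\kappa=N/p-1\ge0$, $\mu=\kappa+1$ and $B=\operatorname{diag}(1,-1,0,\ldots,0)$. On a small ball about the origin, define
$$
\psi(x)=e^{\phi(t)B}x,\qquad \phi(t)=\log t+t^{-1}e^{(\kappa-2\mu)t}\sin(e^{\mu t}).
$$
Then
$$
\phi'=t^{-1}+O(t^{-2}),\qquad \phi''=-\mu^2t^{-1}e^{\kappa t}\sin(e^{\mu t})+O(t^{-2}),
$$
and $d\psi=e^{\phi B}(I-\phi'B\xi\xi^T)$. The factor $e^{\phi B}$ preserves $\eta$. So $g=\psi^*\eta$ is continuous, $g(0)=\eta$, and $|\del g|\le C(|\phi'|+|\phi''|)/r$. Since $\kappa p=N-p$,
$$
\int|\del g|^p\,dx\le C\int_1^\infty t^{-p}\,dt<\infty .
$$
The norm $|d\psi|$ is comparable to $t$, so $\psi$ is not Lipschitz near the origin. Also $|\del^2\psi|\le Ct\,|\del g|$, so $\psi\in W^{2,1}$, and $g$ is flat by Lemma~\ref{direct}. Finally,
$$
\del_r^2\psi^u=r^{-1}e^\phi(\phi''+\phi'^2-\phi')\,\xi^u .
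$$
Where $\sin(e^{\mu t})\ge1/2$, this has modulus at least $c\,r^{-1}e^{\kappa t}|\xi^u|$. Those values of $t$ form a set of infinite measure, so $\del_r^2\psi^u\notin L^p$ near the origin. By uniqueness, the same conclusions hold for every isometric immersion of $g$.
\end{proof}

The second example is self-similar. A fixed boost is repeated at every scale near a Cantor set.

\begin{proof}[Proof of Theorem~\ref{main-three}\,{\rm(ii)}]
Let $Q=(-1,1)^N$. Let $\zeta$ be a smooth even function, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\chi:(-1,1)^{N-1}\to[0,1]$ be smooth, compactly supported, and equal to $1$ on $[-\frac12,\frac12]^{N-1}$. For $0<r<\kappa<1/4$, set $\lambda=\kappa/r$ and
$$
a(u)=(\lambda^{-1}-1)\,u\,\zeta(u/r),\qquad b(v)=(\lambda-1)\,\zeta(4v)\int_0^v\zeta(s/r)\,ds .
$$
Define
$$
\Phi(u,v,y)=\big(u+\chi(v,y)a(u),\ v+\chi(u,y)b(v),\ y\big).
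$$
This map is the identity near $\del Q$. On the box $R=[-r,r]^2\times[-\frac12,\frac12]^{N-2}$ it equals the boost $L(u,v,y)=(u/\lambda,\lambda v,y)$. Since $|a|\le2r$ and $|b|\le2\kappa$, we have
$$
\del_u\Phi^u\ge r/\kappa,\quad |\del_v\Phi^u|\le Cr,\quad
\del_v\Phi^v\ge1-C\kappa,\quad |\del_u\Phi^v|\le C\kappa,
$$
with $C$ independent of $r$ and $\kappa$. Fix $\kappa$ small. Then $\det d\Phi>0$ on $\overline Q$, and $d\Phi$ maps $\del_u+\del_v$ to a timelike vector at every point.

Choose $\gamma$ and $s$ with $\max(0,N-2q)<\gamma<N-s<N-p$, and let $J=\lfloor r^{-\gamma}\rfloor$. Since $\gamma<N-2$, for small $r$ the box $R$ contains $J$ disjoint closed cubes $S_i(\overline Q)$, where $S_i(x)=(0,0,y_i)+rx$. We fix $r$ so small that, in addition,
\begin{equation}
\label{ratios}
Jr^{N-s}<1<\kappa^{2q}Jr^{N-2q}.
\end{equation}

Let $\psi_0$ be the identity. Define $\psi_{k+1}=L\circ S_i\circ\psi_k\circ S_i^{-1}$ on $S_i(Q)$, and $\psi_{k+1}=\Phi$ elsewhere. These maps are smooth immersions. As matrix fields, the flat metrics $g_k=\psi_k^*\eta$ satisfy $g_{k+1}=g_k\circ S_i^{-1}$ on $S_i(Q)$ and $g_{k+1}=g_1$ elsewhere. So they take their values in the compact set $g_1(\overline Q)$, and
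$$
\int_Q|\del(g_{k+1}-g_k)|^s=(Jr^{N-s})^k\int_Q|\del g_1|^s .
$$
By \eqref{ratios}, they converge in $W^{1,s}$ to a Geroch--Traschen metric $g$ for which $\del_u+\del_v$ is uniformly timelike. The Christoffel symbols converge in $L^2$, so $g$ is flat. Since $s>p\ge2$, the assumptions of Theorem~\ref{main-two} hold.

Let $\Sigma\subset\{u=v=0\}$ be the compact invariant set of the contractions $S_i$. On the connected open set $Q\setminus\Sigma$, the sequence $\psi_k$ is locally eventually constant. Its limit $\psi$ is a smooth isometric immersion of $g$ there.

Let $\Omega=Q\setminus\bigcup_iS_i(\overline Q)$. If $S$ is one of the $J^k$ compositions of $k$ maps $S_i$, then $\psi^v=(\lambda r)^k\,\Phi^v\circ S^{-1}$ on $S(\Omega)$. The function $\Phi^v$ is not affine on the connected set $\Omega$. So the integrals of $|\del^2\psi^v|^q$ and $|\del\psi^v|^{2q}$ over the union of these $J^k$ sets are fixed positive multiples of
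$$
(\kappa^qJr^{N-2q})^k\qquad\text{and}\qquad(\kappa^{2q}Jr^{N-2q})^k,
$$
respectively. Both tend to infinity, by \eqref{ratios}. Every isometric immersion of $g$ agrees with $\psi$ on $Q\setminus\Sigma$ up to an isometry of $\Mink$, and the result follows.
\end{proof}


\end{document}
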